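\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\pa{\partial}
\def\tp{\tilde\partial}
\def\ep{\varepsilon}
\def\om{\omega}
\def\dd{{\rm d}}
\def\bet{\bm\eta}
\def\bw{{\bf w}}
\def\bg{{\bf g}}
\def\one{{\bf 1}}
\def\cL{{\cal L}}
\def\cK{{\cal K}}
\def\cR{{\cal R}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cV{{\cal V}}
\def\sM{{\sf M}}
\def\sA{{\sf A}}

\begin{document}

\title{High-Frequency Quasi-Normal Modes of General Relativistic Superfluid Stars
and the Imprint of Superfluidity on the w-Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-frequency even-parity spectrum of a static general relativistic
star made of any number of fluids, with entrainment. The linearized Einstein and fluid
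equations are reduced, without approximation, to one wave equation coupled to a
symmetric acoustic system. We prove that, away from the imaginary axis, every
quasi-normal mode of large frequency is either a fluid mode or a member of a single
sequence of simple w-modes. Each speed of sound adds its own term to the density of
fluid modes, whereas these w-modes never split. We then find the leading effect of
superfluidity on the w-modes. Relative to the barotropic star with the same density
profile, the $k$-th frequency is displaced by $(C+o(1))k^{-9}$. The constant $C\ge0$ is
given explicitly; it is quadratic in the composition gradient and depends on the
entrainment. In these modes the fluids move together up to a relative amplitude
$O(k^{-6})$.
\end{abstract}

\maketitle

\section{Introduction}

The quasi-normal modes (QNMs) of a general relativistic star containing several
interpenetrating fluids are studied here analytically, in the limit of high frequency.
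The motivation comes from mature neutron stars. Their superfluid neutrons can flow
through the charged matter, and the momentum of each component depends on the velocities
of both, an effect known as entrainment.

The relativistic perturbation equations for a two-fluid star were derived by Comer,
Langlois and Lin \cite{CLL}, hereafter CLL. They integrated them for a pair of
non-interacting polytropes and made two observations. The fluid modes split when the
adiabatic indices differ. The strongly damped w-modes of Kokkotas and Schutz \cite{KS}
do not split, and in them the motions of the two fluids cannot be told apart. Later
numerical work has added entrainment and envelopes \cite{ACL,LAC}, and has treated fluids
that are coupled only by gravity \cite{KCSY}. In Newtonian theory the two families of
fluid modes have been explained by a local analysis \cite{AC} and computed in detail
\cite{PR}.

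Analytical work on even-parity w-modes has dealt with one fluid, and has relied on
inverse Cowling approximations. These discard the fluid motion \cite{AKS}, the Lagrangian
pressure variation \cite{WL}, or the Eulerian one \cite{ZWL,Z5}. The closest result to
ours is that of Zhang, Wu and Leung \cite{ZWL}. They dropped the coupling to the fluid
from the equations of Allen et al.\ \cite{AAKS}, applied the WKB method to what remained,
and obtained an asymptotic formula for the frequencies, which they tested numerically.
The frequencies lie on a logarithmic curve, as do the resonances of a potential with an
edge \cite{Regge,Zw}. To our knowledge, the error of these approximations has not been
bounded. Nor can they describe superfluidity, which resides in the terms that they omit.

The objective of the present work is to treat the exact coupled equations, for any number
of fluids. Theorem \ref{T1} accounts for all QNMs of large frequency away from the
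imaginary axis. It proves the formula of \cite{ZWL}, shows that there is only one
sequence of w-modes however many fluids there are, and counts the fluid modes. Theorem
\ref{T2}, the main result, compares the $k$-th w-mode frequency $\om_k$ with its value
$\om_k^{\rm b}$ in the barotropic star of the same density profile. It will be seen that
$k^9(\om_k-\om_k^{\rm b})$ tends to an explicit non-negative limit, and that the relative
motion of the fluids is suppressed by a factor $k^{-6}$. Thus the observations of CLL
become theorems at high frequency, and we obtain the first term by which a w-mode
distinguishes a superfluid star from an ordinary one.

The models are idealized in the same way as those of CLL. The star does not rotate, it has
no crust, and all the fluids extend to a common surface, where they vanish like powers of
the depth. The equation of state and the entrainment are otherwise general.

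Secs.\ \ref{sf} and \ref{ec} describe the matter and the equilibrium star. The
perturbation equations are reduced in Sec.\ \ref{lfe}. Sec.\ \ref{bc} contains the
boundary conditions and two estimates, from which the theorems are deduced in Sec.\
\ref{spec}. They are applied to two polytropes in Sec.\ \ref{app}. The first appendix
verifies the algebraic identities, and the second proves the estimates for the wave
equation. We set the speed of light and Newton's constant to one and fix a unit of
length. The time dependence is $e^{i\om t}$, so damped modes have ${\rm Im}\,\om>0$. The
multipole $l\ge2$ is fixed, with $L=l(l+1)$ and $n=L/2-1$. Constants may depend on $l$ and
on the star.

\section{The multi-fluid formalism}\label{sf}

We use Carter's formalism, as in CLL, for $J\ge1$ fluids labelled by $A$. The master
function determines the momenta $\mu^A_\nu=\sum_B{\cal I}^{AB}n_{B\nu}$ from the number
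currents, with ${\cal I}$ symmetric. Each fluid obeys $\nabla_\nu n_A^\nu=0$ and
$n_A^\nu\nabla_{[\nu}\mu^A_{\rho]}=0$.

When the fluids are at rest, let $\rho$ be the energy density, $p$ the pressure and
$\mu^A=\pa\rho/\pa n_A$ the chemical potentials. The enthalpy densities $w_A=\mu^An_A$
form a vector $\bw$ and add up to $w=\rho+p$. The fractions $\kappa_A=w_A/w$ describe the
composition. The matter enters the linear theory through two symmetric matrices,
\beq
Y_{AB}=\mu^A({\cal I}^{-1})_{AB}\,\mu^B ,\qquad
Q_{AB}=\mu^A\frac{\pa n_A}{\pa\mu^B}\,\mu^B .
\eeq
For $J=2$ the entries of ${\cal I}$ are the coefficients ${\cal B},{\cal A},{\cal C}$ of
CLL, and those of $\pa\mu^A/\pa n_B$ are their ${\cal B}^0_0,{\cal A}^0_0,{\cal C}^0_0$.
The squared speeds of sound $c_1^2,\dots,c_J^2$ are the eigenvalues of $Q^{-1}Y$.

With $\one=(1,\dots,1)^T$ one has $Y\one=\bw$. We define
\beq
{\bf q}=Q\one,\qquad c^{-2}=\one^TQ\one/w,\qquad \hat Y=Y-\bw\bw^T/w .
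\eeq
Then $\hat Y\one=0$. If $Y>0$, then ${\bf v}^T\hat Y{\bf v}$ is the minimum of
$({\bf v}-t\one)^TY({\bf v}-t\one)$ over $t$, so that $0\le\hat Y\le Y$.

\section{The equilibrium star}\label{ec}

The background metric is $-N^2\dd t^2+\dd r^2/B+r^2\dd\Omega^2$, with $B=1-2m(r)/r$.
The star has mass $M$ and radius $R$. We write $\pa=r\,\dd/\dd r$ and
\begin{gather}
G=\pa\ln N=\frac{m/r+4\pi r^2p}{B},\qquad \gamma=1-G,\qquad \ep=4\pi r^2w,\qquad
\sigma=\frac N{\sqrt B},\nonumber\\
E=\frac L2-B\gamma,\qquad D=E-\ep=n+\frac{3m}r-4\pi r^2\rho,\qquad
\tau=\frac{3m}r-4\pi r^2\rho-BG^2 .\label{defs}
\end{gather}
Each $N\mu^A$ is constant. Consequently
\beq
\pa p=-Gw,\qquad \pa\rho=-Gw/c^2,\qquad \pa w_A=-G(w_A+q_A),\qquad
w\,\pa\kappa_A=G(w_A/c^2-q_A).\label{bg1}
\eeq
Thus $c^2=\dd p/\dd\rho$ along the star. The density decreases outward, so
$E\ge D\ge n>0$. In terms of the operator
$\tp F=\pa(r\sigma F)/(r\sigma)=(\pa+1+\ep/B)F$, the Einstein equations give
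\beq
\tp B=B+2BG-\ep,\qquad \tp(B\gamma)=1-2\ep,\qquad \pa D=n-D+\ep G/c^2 .\label{bg2}
\eeq

Let $x=\int_0^r\dd r/(N\sqrt B)$ be the tortoise coordinate, $R_*=x(R)$, and $z=R_*-x$
the depth. A subscript $x$ denotes a derivative. We say that a function has {\it order}
$\varrho$ if $|(z\pa_z)^iF|\le C_iz^\varrho$ for every $i\ge0$. When $F$ depends on $\om$,
the bounds are to be uniform for large $\om$. Put $\Delta={\rm diag}(\sqrt{w_A})$,
$\tilde Y=\Delta^{-1}Y\Delta^{-1}$ and $\tilde Q=\Delta^{-1}Q\Delta^{-1}$. The following
hypotheses are made throughout.
\begin{itemize}
\item[(H1)] For $0\le r<R$ the background quantities are smooth functions of $r^2$, with
$\rho,p,w_A>0$ and $0<Y<Q$. The last condition says that the matter is locally stable and
that sound is slower than light.
\item[(H2)] At the surface $p=0$. There are numbers $\alpha_A>0$, with
$\alpha=\min\alpha_A<6$, such that $w_A$ has order $\alpha_A$ and $z^{-\alpha_A}w_A$ has a
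positive limit as $z\to0$. The matrices $\tilde Y$ and $z\tilde Q$, and their inverses,
have order zero.
\item[(H3)] $R\ge2.6M$.
\end{itemize}
By (H2), $c^2$ and the $c_a^2$ are comparable to $z$, and $\rho\sim\rho_1z^\alpha$ for some
$\rho_1>0$. So $\alpha$ is the polytropic index at the surface. At the center,
$G=O(r^2)$ and $\tau=O(r^4)$.

The {\it barotropic companion} of the star is the one-fluid star with the same $\rho(r)$
and $p(r)$. It has $Y=w$ and $Q=w/c^2$, and it also satisfies (H1)--(H3).

\section{Reduction of the linearized field equations}\label{lfe}

\subsection{Metric and Matter Variables}

We work in the Regge--Wheeler gauge. In terms of the functions $H_0,H_1,W_A,V_A$ of CLL,
let
\beq
H=r^lH_0,\qquad y=Br^lH_1,\qquad \xi_A=\sqrt B\,r^{l-2}W_A,\qquad u_A=r^{l-2}V_A ,
\eeq
and let $K$ be $r^l$ times their $K$. The displacement of fluid $A$ has radial component
$r\xi_AP_l$ and angular component $-u_A\pa_\theta P_l$. The mean displacement is
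$\xi=\sum\kappa_A\xi_A$, $u=\sum\kappa_Au_A$. The basic matter variables will be the
changes of the chemical potentials along it,
\beq
\eta^A=\delta\mu^A/\mu^A-G\xi,\qquad \bet=(\eta^A),\qquad \eta=\sum\kappa_A\eta^A .
\eeq
Then $w\eta$ is the Lagrangian variation of the pressure. We put $\Pi=N^2w\eta$ and
$W=\om^2r^2/N^2$.

The Einstein equations of CLL become
\begin{gather}
\tp y=H+K-4\ep u,\qquad \pa K=H+\frac{Ly}{2B}-\gamma K-\frac{2\ep\xi}B,\label{ein}\\
EH+2\ep\eta+\tfrac12LGy+W(K-y)-(n+BG\gamma)K=0 .\label{alg}
\end{gather}
They involve only the total momentum and pressure, and so hold for any $J$. With
$\phi^A=\eta^A+G\xi+H/2$, the Euler equations are
\beq
Ww_Au_A=-(Y\bm\phi)_A,\qquad Ww_A(\xi_A-y)=B(Y\pa\bm\phi)_A .\label{euler}
\eeq
The conservation laws are
\beq
\delta n_A+\xi_A\pa n_A=-n_A\Theta_A,\qquad
\Theta_A=\tp\xi_A+(1+\gamma)\xi_A+Lu_A-H/2-K .\label{cons}
\eeq
Since $D>0$, Eq.\ (\ref{alg}) gives $H$ in terms of $y,K,\phi^A,\xi_A$. These $2J+2$
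functions obey a linear first-order system, which is regular on $0<r<R$.

Let $\Theta$ be defined like $\Theta_A$, but with the mean displacement. Subtracting the
mean from (\ref{euler}) gives the relative motion,
\beq
Ww_A(u_A-u)=-(\hat Y\bet)_A,\qquad Ww_A(\xi_A-\xi)=B(\hat Y\pa\bet)_A .\label{rel}
\eeq
Multiply (\ref{cons}) by $\mu^A$ and use (\ref{bg1}) and (\ref{rel}). The result is
\beq
\om^2(Q\bet+\bw\Theta)+\frac{(r^2N^2\hat Y\bet_x)_x}{r^2N^2}
-\frac{LN^2}{r^2}\hat Y\bet=0 .\label{matter}
\eeq
The sum of its components is ${\bf q}\cdot\bet+w\Theta=0$. It remains to find $\Theta$
from the Einstein equations.

\subsection{Equations for the Mean Motion}

Introduce
\begin{gather}
b=2\xi+Lu-K,\qquad d=2\xi+2B\gamma u-y,\qquad h=\tfrac12Ld-B\gamma b,\nonumber\\
j=\frac{BG}W\Big(\Theta+\frac\eta{c^2}\Big),\qquad
\chi=B\Big(\pa\eta-\gamma\eta-\frac{G\eta}{c^2}\Big)=\frac{B(\pa\Pi-\Pi)}{wN^2} .
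\label{bd}
\end{gather}
Here $b$ is the fractional change in area of a horizontal element carried by the mean
flow. By (\ref{bg1}), $Wj=B\sum\eta^A\pa\kappa_A$. The sums of the Euler equations are
therefore
\beq
H=-2(Wu+\eta+G\xi),\qquad y=\xi+B(\pa u+2\gamma u)+j .\label{sum}
\eeq
The second of these, the definition of $\Theta$, and Eqs.\ (\ref{ein}) now read
\begin{align}
B\pa u&=\xi-d-j, & \tp\xi&=\Theta-b-\eta-Wu,\label{m1}\\
\tp d&=2\Theta-b-2nu-2\gamma(d+j), & \pa b&=2\Theta-(2+\gamma)b-\frac{L(d+2j)}{2B},
\label{m2}
\end{align}
and the constraint (\ref{alg}) is
\beq
{\cal P}\equiv W(d-b)-Gh-2D\eta-nK=0 .\label{P}
\eeq
With $\beta=n+B(1-2G-G^2)$, we split it as ${\cal P}=\cE+\cF$, where
\begin{align}
\cE&=(W+L/2)d+B(3G-1)b-2\chi-2n\xi,\nonumber\\
\cF&=(\beta-W)b-\tfrac12L(1+G)d-2D\eta+2\chi-nLu .\label{EF}
\end{align}
Appendix I shows that (\ref{m1}) and (\ref{m2}) imply
\begin{align}
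(\pa+G){\cal P}&=D\cE/B,\label{id1}\\
\tp\cE&=\cF-2\big[\tp\chi+\chi-(D+n)\eta+2\tau b-(W+1-B+3BG)\Theta+(\gamma W+LG)j\big].
\label{id2}
\end{align}
Hence $\cE=\cF=0$, and the bracket vanishes. On inserting $j$ we find
\beq
fW\Theta=\tp\chi+\chi-(D+n)\eta+BG\Big(\gamma+\frac{LG}W\Big)\frac\eta{c^2}+2\tau b,
\label{ray}
\eeq
where
\beq
f=1+\frac{1-B+BG(2+G)}W-\frac{LBG^2}{W^2},\qquad
\pa f=-\frac{2\tau(2W-LG)}{W^2}.\label{f}
\eeq
The function $f$ is a relativistic form of the discriminant that appears when Newtonian
oscillations are described by the compression \cite{DG}; a similar denominator occurs in
\cite{Z5}. It equals $1+O(\om^{-2})$, uniformly down to $r=0$. From now on $|\om|$ is
large enough that $|f-1|<1/2$.

\subsection{Waves Without Pressure Variation}

Wu and Leung \cite{WL} approximated the w-modes by neglecting the Lagrangian pressure
variation. We use their idea to choose a variable. Call a set of values $(u,\xi,b,d)$
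{\it free data} if $\cE=\cF=0$ with $\eta=\chi=0$. Free data are parametrized by $(b,d)$.
A {\it free wave} consists of free data that solve (\ref{m2}) with
\beq
\Theta=\frac{2\tau b}{fW},\qquad j=\frac{BG\Theta}W .
\eeq
Eqs.\ (\ref{m1}) then hold as well. Indeed, an error in the equation for $\xi$ would add a
non-zero multiple of itself to (\ref{id2}), all of whose other terms vanish. The same
argument with (\ref{id1}) then applies to the equation for $u$.

For a free wave, Eqs.\ (\ref{m2}) take the form
\beq
\pa\Big(\frac{fr^3b}N\Big)=-\frac{Lfr^3d}{2BN},\qquad
\pa\Big(\frac{r^2\sigma d}{N^3}\Big)=\frac{2r^2\sigma}{LN^3}
\Big[W-\beta-\frac L2+\frac{2L\tau(W-BG\gamma)}{fW^2}\Big]b .\label{free}
\eeq
It follows that $S=\sqrt f\,r^3b/N^2$ satisfies $S_{xx}+(\om^2-V_\om)S=0$, with
\beq
V_\om=\frac{N^2}{r^2}\Big[\beta+\frac L2-\frac{2L\tau(W-BG\gamma)}{fW^2}\Big]
+N\sqrt f\Big(\frac1{N\sqrt f}\Big)_{xx} .\label{V}
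\eeq
As $\om\to\infty$ this tends to the potential used in \cite{ZWL},
\beq
V_\infty=N^2\big[L/r^2-2m/r^3-4\pi(\rho+3p)\big].\label{Vinf}
\eeq
The function $\om^2(V_\om-V_\infty)$ is bounded near the center. Elsewhere it has the form
$V_1+V_2\rho_x$, where $V_1$ and $V_2$ are smooth functions of $r,m,N,\rho,p$ and
$\om^{-2}$. In particular $V_\om-L/x^2$ is integrable over the star, uniformly in $\om$.
The expansion in a free wave is
\beq
\Theta=\frac{TS}{\om^2r},\qquad T=\frac{2\tau N^4}{r^4f^{3/2}} .\label{T}
\eeq
The function $T$ has order zero.

\subsection{The Reduced System}

For two perturbations $v_1$ and $v_2$, write $b\wedge d=b_1d_2-d_1b_2$, and so on. Define
\beq
\Omega(v_1,v_2)=r\sigma\,(2nK\wedge\xi+Wb\wedge d+2\eta\wedge h)
=\frac{r\sigma}E\Big(\frac{nL}2K\wedge y+2\ep\,\eta\wedge h\Big).\label{Om}
\eeq
The second form follows from (\ref{P}) and the relations $Ly/2=2E\xi+B\gamma K-h$ and
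$(d-b)\wedge h=-Eb\wedge d$. The quantity $\Omega$ plays the part of the radial
symplectic current; compare \cite{Fr}. If each perturbation is a solution or a free wave,
then (Appendix I)
\beq
\pa\Omega=4r\sigma\ep\;\eta\wedge\Theta .\label{recip}
\eeq

Let $v$ be a solution and $v_1$ free data. Eliminating $K$ and $\xi$ from (\ref{Om}) by
${\cal P}=\cE=0$ gives
\beq
\Omega(v_1,v)=-\frac{r\sigma fW^2}n\,(b_1\hat d-d_1\hat b),\label{proj}
\eeq
where
\begin{align}
\hat b&=b-\frac{(2W-LG)\chi-[2DW+L(D-n)]\eta}{fW^2},\nonumber\\
\hat d&=d-\frac{2(W-BG\gamma)\chi+2B[D(3G-1)+n\gamma]\eta}{fW^2}.\label{hat}
\end{align}
We denote by $\hat v$ the free data with parameters $(\hat b,\hat d)$, and take
\beq
S=\sqrt f\,r^3\hat b/N^2
\eeq
as the gravitational variable of the solution $v$.

Let $S'$ be the combination of $\hat b$ and $\hat d$ that would equal $S_x$ for a free
wave. If $v_1$ is a free wave, then (\ref{proj}) equals $(2\om^4/nL)(S_1S'-S_{1x}S)$. By
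(\ref{recip}) and (\ref{T}), its $x$-derivative is $-16\pi\om^{-2}rT\Pi S_1$. At any point
$S_1$ and $S_{1x}$ are arbitrary. Comparing their coefficients yields $S'=S_x$ and
\beq
S_{xx}+(\om^2-V_\om)S=-8\pi nL\,\om^{-6}\,rT\,\Pi .\label{I}
\eeq

Next, by (\ref{bg1}) and (\ref{bg2}),
\[
\tp\chi+\chi-(D+n)\eta=\frac1{N^2}\Big(\frac{r^2\Pi_x}{wN^2}\Big)_x
-\Big(L-8\pi r^2\rho+\frac{BG}{c^2}\Big)\eta .
\]
Insert this in (\ref{ray}) and write $b=\hat b+(b-\hat b)$. By (\ref{f}), the $\Pi_x$
term in $b-\hat b$ is exactly what is needed to move $1/f$ inside the derivative. We obtain
\begin{gather}
\om^2\Theta=\frac{TS}r+\frac1{r^2}\Big(\frac{r^2\Pi_x}{fwN^2}\Big)_x
-\frac{L\Pi}{fwr^2}+U\eta,\\
U=\frac{N^2}{fr^2}\Big\{8\pi r^2\rho-\frac{BG^2}{c^2}\Big(1-\frac LW\Big)
-\frac{2\tau[B(2W-LG)+2DW+L(D-n)]}{fW^2}\Big\}.\nonumber
\end{gather}
The function $U$ has order $-1$. Eq.\ (\ref{matter}) is now
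\beq
\cL\bet=-\bw\,TS/r,\label{II}
\eeq
with
\beq
\cL\bet=\om^2Q\bet+\frac{(r^2N^2\hat Y\bet_x)_x}{r^2N^2}-\frac{LN^2}{r^2}\hat Y\bet
+\bw\Big[\frac1{r^2}\Big(\frac{r^2\Pi_x}{fwN^2}\Big)_x-\frac{L\Pi}{fwr^2}+U\eta\Big].
\label{L}
\eeq
This operator is symmetric for the bilinear pairing
$\langle\bg,\bet\rangle=\int\bg\cdot\bet\,\dd V$, where $\dd V=r^2N^2\dd x$ and integrals
run over the star.

\begin{proposition}
For large $|\om|$, the map $v\mapsto(S,\bet)$ is a bijection from the solutions of
(\ref{ein})--(\ref{cons}) on $0<r<R$ onto the solutions of (\ref{I}) and (\ref{II}).
\end{proposition}

\begin{proof}
The functions $S$ and $\bet$ determine $b,d$ by (\ref{hat}), then $u,\xi$ by $\cE=\cF=0$,
and then the rest by (\ref{bd}), (\ref{sum}) and (\ref{rel}). So the map is injective. The
leading coefficient $\hat Y+\bw\bw^T/(fw)$ of $\cL$ is invertible, so both solution
spaces have dimension $2J+2$.
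\end{proof}

Note that $V_\om$ and $T$ are determined by $\rho(r)$ and $p(r)$. The multi-fluid
structure appears only in (\ref{II}).

\section{Boundary Conditions and Basic Estimates}\label{bc}

Fix an angle $\theta<\pi/2$. We consider frequencies in the sector
\[
{\cal S}=\{\om:\ |\arg\om|\le\theta,\ |\om|\ge\om_0\},
\]
with $\om_0$ large, and write $s={\rm Im}\,\om$. The modes in the left half-plane follow
by the symmetry $\om\to-\bar\om$.

\subsection{Conditions at the Center, at the Surface, and at Infinity}

The solutions regular at the center are parametrized by $J+1$ central values, as in the
first appendix of CLL. They have $S/r=O(r^l)$ and $\bet=O(r^l)$. In the reduced system for
$(S/r,\bet)$, the exponents at $r=0$ are $l$ and $-l-1$, each occurring $J+1$ times.
Regularity is therefore the same as square integrability with respect to $\dd V$.

At the surface, the Lagrangian pressure variation must vanish, and no fluid may flow
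through the displaced boundary. Since this is a singular point, we impose the conditions
in energy form. Let $\cV$ be the space of locally $H^1$ functions $\bet$ for which
\begin{align}
\sM[\bet]&=\int\bet^\dagger Q\bet\,\dd V,\nonumber\\
\sA[\bet]&=\int\Big[\bet_x^\dagger\hat Y\bet_x+\frac{|\Pi_x|^2}{wN^4}
+\frac{LN^2}{r^2}\Big(\bet^\dagger\hat Y\bet+\frac{|\Pi|^2}{wN^4}\Big)\Big]\dd V
\end{align}
are finite. We require that $\bet\in\cV$, and that (\ref{II}) hold weakly against every
test function in $\cV$.

To interpret this, number the fluids so that $\alpha_1=\alpha$. By (H2), near the surface
$\sM$ and the derivative part of $\sA$ are comparable to the sums over $A$ of
\beq
\int z^{\varrho_A-1}|F_A|^2\dd z\qquad{\rm and}\qquad\int z^{\varrho_A}|\pa_zF_A|^2\dd z ,
\label{model}
\eeq
respectively. Here $F_1=\Pi$ and $\varrho_1=-\alpha$, while $F_A=\eta^A-\eta^1$ and
$\varrho_A=\alpha_A$ for $A>1$. Finiteness forces $\Pi\to0$, and
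$z^{\alpha_A}|F_A|^2\to0$ for $A>1$. Hence every $w_A\eta^A\to0$. Test functions with
$F_A$ constant near the surface, for $A>1$, give the natural conditions
$w_A(\xi_A-\xi)\to0$. For independent fluids these limits yield the conditions $X_A(R)=0$
of CLL. Conversely, suppose that a regular solution has bounded metric perturbations and
displacements. Then $\bet\in\cV$ by (\ref{euler}) and $\cE=0$, and the boundary terms of
the weak form vanish, so it meets our requirements.

Outside the star, the steps leading to (\ref{m2}) and (\ref{P}) can be reversed, so free
waves solve the vacuum Einstein equations. By (\ref{Om}) and (\ref{proj}), $(y,K)$ are
coordinates on the free data, so every vacuum solution arises in this way. Inside, the
identity $\Omega(v_1,v)=\Omega(v_1,\hat v)$ and the second form of (\ref{Om}) show that
$y-\hat y$ and $K-\hat K$ are $O(w\eta)$, which tends to zero at the surface. Matching the
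metric thus amounts to continuing $S$ and $S_x$ through $r=R$.

The exterior radius is an analytic function of $r_*=r+2M\ln(r/2M-1)$ in the half-plane
${\rm Re}\,r_*>0$, where it does not vanish and grows like $r_*$ \cite{CJ}. By (H3), the
surface lies in this half-plane. The exterior potential $V^{\rm ext}_\om$ is
$O(|r_*|^{-2})$. We may therefore solve the usual Volterra equations along the rays
$x+t/\om$, $t\ge0$, on which their kernels are bounded by $1/|\om|$. This gives the
outgoing and incoming waves
\beq
S_{\rm out}=e^{i\om z}\,[1+O(\om^{-1})],\qquad S_{\rm in}=e^{-i\om z}\,[1+O(\om^{-1})].
\label{jost}
\eeq
They are holomorphic in $\om\in{\cal S}$, and their Wronskian is
$[S_{\rm out},S_{\rm in}]=2i\om$, where $[S_1,S_2]=S_1S_{2x}-S_{1x}S_2$. The estimates hold
in a complex neighborhood of $x=R_*$, for the solutions with potential $V^{\rm ext}_\om$.
Hence all derivatives of the amplitudes are bounded there. The Zerilli function is a
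combination of $S$ and $S_x$ with algebraic coefficients, so $S_{\rm out}$ is outgoing in
the usual sense.

A {\it QNM} is a non-zero solution that satisfies the conditions at the center and the
surface, and for which $S$ is a multiple of $S_{\rm out}$ outside the star. The multiple
is allowed to be zero.

\subsection{The Acoustic Operator}

Give $\cV$ the norm $\|\bet\|^2=\sM[\bet]+|\om|^{-2}\sA[\bet]$, and let $\|\cdot\|_*$ be
the dual norm. Thus $\|\bg\|_*^2\le\int\bg^\dagger Q^{-1}\bg\,\dd V$. Let $\cL_0$ be the
operator (\ref{L}) with $f=1$ and $U=0$. Its quadratic form is $\om^2\sM-\sA$.

\begin{lemma}\label{L1}
The spectrum of $\sA$ relative to $\sM$ consists of isolated eigenvalues $\varpi_i^2$ of
finite multiplicity, and as $\varpi\to\infty$
\beq
\#\{i:\varpi_i\le\varpi\}=\frac\varpi\pi\sum_{a=1}^J\int_0^{R_*}\frac{\dd x}{c_a}
+o(\varpi).\label{weyl}
\eeq
Let $\cK:\cV\to\cV^*$ have norm $O(1)$. There is a constant $C_*$ such that, if
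$\om\in{\cal S}$ and $\min_i|\om^2-\varpi_i^2|\ge C_*$, then
\beq
\|\cL_0^{-1}(\cL+\cK-\cL_0)\|\le\tfrac12 .\label{small}
\eeq
If $|s|\ge1$, then $\|(\cL+\cK)^{-1}\|\le C/|\om|$.
\end{lemma}

\begin{proof}
Cut the star at $x=\delta$ and at $z=\delta$, and use Dirichlet--Neumann bracketing. The
middle piece is a regular matrix Sturm--Liouville problem with leading coefficient
$r^2N^2Y$ and weight $r^2N^2Q$. It obeys (\ref{weyl}), with the integral restricted to that
piece, for either boundary condition. The central piece contributes at most
$C\delta\varpi+O(1)$ eigenvalues, by comparison with the radial Laplacian on a ball. The
substitution $t=2\sqrt z$ turns each pair (\ref{model}) into a Bessel problem on an
interval of length $2\sqrt\delta$. By the min-max principle, the outer piece has discrete
spectrum and contributes at most $C\sqrt\delta\,\varpi+O(1)$. Letting $\delta\to0$ proves
(\ref{weyl}).

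We have $f-1=O(\om^{-2})$ and $|U|w|\eta|^2\le C\bet^\dagger Q\bet$, so
$\|\cL-\cL_0\|=O(1)$. The spectral theorem gives
\[
\|\cL_0^{-1}\|=\sup_i\frac{1+\varpi_i^2/|\om|^2}{|\om^2-\varpi_i^2|}
\le\frac2{\min_i|\om^2-\varpi_i^2|}+\frac1{|\om|^2}.
\]
This proves (\ref{small}). The last claim follows from
$|{\rm Im}\,\om^2|\ge2|s||\om|\cos\theta$.
\end{proof}

\subsection{The Free Gravitational Wave}

A free wave is reflected at the center and, weakly, at the surface. To measure the two
effects we set
\beq
\zeta=-(-1)^le^{2i\om R_*},\qquad \Upsilon=|\zeta|+|\om|^{-\alpha-2},\qquad
A_0=4\pi\,\Gamma(\alpha+1)(1-2M/R)\,\rho_1 .
\eeq
We also set $\upsilon=|\zeta|^{15/16}$. Since
$\upsilon\,|\om|^{-(\alpha+2)/16}\le\Upsilon$ and $\alpha<6$,
\beq
|\om|^{-1/2}\upsilon=o(\Upsilon).\label{ups}
\eeq
The next lemma is proved in Appendix II. Its estimates are uniform as $\om\to\infty$ in
${\cal S}$.

\begin{lemma}\label{L2}
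For $s\ge-1$, the regular free wave can be normalized as
$S_+=S_{\rm out}+\cR_0(\om)S_{\rm in}$. Inside the star $|S_+|\le Ce^{-sz}$, and the Green
function $S_+(x_<)S_{\rm in}(x_>)/(2i\om)$ is $O(\om^{-1})$. For $s\ge0$ the following also
hold.
\begin{itemize}
\item[(a)] $\cR_0=\zeta+A_0(-2i\om)^{-\alpha-2}+o(\Upsilon)$.
\item[(b)] $S_+=ae^{i\om z}+S^\flat$. The amplitude $a$ has order zero, vanishes near the
center, and is $1+O(\om^{-1})$ near the surface. The remainder obeys
\[
|S^\flat|+|\om|^{-1}|S^\flat_x|+|\om|^{-1}\big|S^\flat_{xx}+(\om^2-V_\om)S^\flat\big|
\le C\min(e^{-sz},\upsilon e^{sz}).
\]
\item[(c)] If $F$ has order $\alpha+1$ and $z^{-\alpha-1}F\to0$ as $z\to0$, uniformly in
$\om$, then
\[
\int FS_+^2\,\dd x=2\zeta\int F\,\dd x+o(\Upsilon).
\]
\end{itemize}
\end{lemma}

\section{The High-Frequency Spectrum}\label{spec}

\subsection{The w-modes and the fluid modes}

\begin{theorem}\label{T1}
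Assume (H1)--(H3). If $\om_0$ is large enough, the QNMs in ${\cal S}$ are as follows.
\begin{itemize}
\item[(i)] Those with ${\rm Im}\,\om>1$ form a single sequence of simple modes, one for
each large integer $k$, with
\beq
\om_kR_*=\pi\Big(k+\frac l2+\frac{\alpha+2}4\Big)
+\frac i2\Big[(\alpha+2)\ln\frac{2\pi k}{R_*}-\ln A_0\Big]+o(1).\label{wk}
\eeq
\item[(ii)] All the others have $\min_i|\om^2-\varpi_i^2|=O(1)$, and hence
${\rm Im}\,\om=O(1/|\om|)$. The number of them with $|\om|\le\varpi$, counted with
algebraic multiplicity, is given by the right-hand side of (\ref{weyl}).
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $s\ge1$. A regular solution of (\ref{I}) is a multiple $a_0S_+$, plus the Green
function of Lemma \ref{L2} applied to the right-hand side. Substitution in (\ref{II}) gives
\beq
(\cL+\cK)\bet=-a_0\bg,\qquad \bg=\bw\,TS_+/r ,
\eeq
where $\cK$ is an integral operator of norm $O(\om^{-7})$ and $\|\bg\|_*=O(1)$. By Lemma
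\ref{L1}, $a_0$ determines the solution. So the solutions that satisfy the interior
conditions form a line, and we take $a_0=1$.

Outside the star $S=S_{\rm out}+\cR(\om)S_{\rm in}$, and the QNMs are the zeros of the
holomorphic function $\cR$. The Wronskian $[S_+,S]$ is zero at the center and
$2i\om(\cR-\cR_0)$ at the surface. Integrating its derivative, we find the exact formula
\beq
\cR=\cR_0+\frac{4\pi nL}{i\om^7}\,\big\langle\bg,(\cL+\cK)^{-1}\bg\big\rangle .\label{R}
\eeq
The last term is $O(\om^{-8})$, which is $o(\Upsilon)$ because $\alpha<6$. Therefore
\beq
\cR=\zeta+A_0(-2i\om)^{-\alpha-2}+o(\Upsilon).\label{Ras}
\eeq
The two explicit terms equal $A_0(-2i\om)^{-\alpha-2}(1-e^{i\Phi})$, where
\[
\Phi=2\om R_*-\pi l-i(\alpha+2)\ln(-2i\om)+i\ln A_0 .
\]
For large $\om$ the map $\Phi$ is univalent, and $\Phi'\to2R_*$. Outside discs of any fixed
radius about the points $\Phi=2\pi k$, the sum of the explicit terms is bounded below by a
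multiple of $\Upsilon$. By Rouch\'e's theorem, $\cR$ has one simple zero in each distant
disc and no other large zeros. Solving $\Phi=2\pi k+o(1)$ gives (\ref{wk}).

(ii) Let $s\le1$. By Lemma \ref{L2} applied at $\bar\om$, the {\it outgoing} Green function
exists and is $O(\om^{-1})$. Using it to eliminate $S$, we see that the QNMs correspond to
the kernel of $\cL+\cK_{\rm out}$, where $\cK_{\rm out}$ is holomorphic in $\om$ and has
norm $O(\om^{-7})$. By Lemma \ref{L1}, $\om^2$ lies in the union of the discs of radius
$C_*$ about the points $\varpi_i^2$. By (\ref{weyl}), each connected component of this
union has diameter $O(1)$ in the variable $\om$.

We now use the theorem of Gohberg and Sigal \cite{GS}. Let a holomorphic Fredholm family
$\cL_0$ be invertible on a contour, and let $\cL_1$ be holomorphic with
$\|\cL_0^{-1}\cL_1\|<1$ on that contour. Then $\cL_0$ and $\cL_0+\cL_1$ have the same total
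algebraic multiplicity of characteristic values inside. By (\ref{small}), this applies to
the boundary of each distant component, with the norm fixed at one of its points. Each
component thus contains as many QNMs as eigenvalues $\varpi_i^2$, and (\ref{weyl}) gives
the count.
\end{proof}

For $J=1$, Eq.\ (\ref{wk}) is the formula proposed in \cite{ZWL}. An additional fluid adds
a term to the density of fluid modes, but adds no w-modes in ${\cal S}$.

\subsection{The imprint of superfluidity on the w-modes}

Theorem \ref{T1} applies to the barotropic companion too, with the same constants in
(\ref{wk}). Call its w-mode frequencies $\om_k^{\rm b}$. The two sequences will differ
because the two kinds of matter respond differently to a compression that travels at the
speed of light. The relevant moduli are $\bw^T(Q-Y)^{-1}\bw$ and its one-fluid value
$wc^2/(1-c^2)$. Their difference is
\beq
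\Sigma\equiv\bw^T(Q-Y)^{-1}\bw-\frac{wc^2}{1-c^2}
=\frac{w^4}{(1-c^2)^2}\,\frac{\dd\bm\kappa^T}{\dd\rho}(Q-Y)^{-1}\frac{\dd\bm\kappa}{\dd\rho}
\ \ge0 .\label{Sig}
\eeq
To check the equality, put ${\bf v}=\bw-c^2(1-c^2)^{-1}(Q-Y)\one$. Expanding gives
$\Sigma={\bf v}^T(Q-Y)^{-1}{\bf v}$, and (\ref{bg1}) gives
${\bf v}=-w^2(1-c^2)^{-1}\dd\bm\kappa/\dd\rho$.

The function $\Sigma$ has order $\alpha+1$, and in fact
\beq
\Sigma\le C\sum_Az^{2\alpha+1-\alpha_A}(z\pa_z\kappa_A)^2=o(z^{\alpha+1}).\label{Sig0}
\eeq
Indeed, if $\alpha_A>\alpha$, then $z\pa_z\kappa_A=O(z^{\alpha_A-\alpha})$. If
$\alpha_A=\alpha$, then $\kappa_A$ has a limit and a bounded second derivative in $\ln z$,
so its first derivative in $\ln z$ tends to zero.

\begin{theorem}\label{T2}
Assume (H1)--(H3). As $k\to\infty$,
\beq
\om_k-\om_k^{\rm b}=\Big(\frac{R_*}{\pi k}\Big)^9\,[\,{\cal D}+o(1)\,],\qquad
{\cal D}=\frac{8\pi}{R_*}\,\frac{(l+2)!}{(l-2)!}\int_0^{R_*}
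\frac{N^{10}\tau^2}{r^8}\,\Sigma\,\dd x .\label{shift}
\eeq
The constant ${\cal D}$ is positive unless $\tau\,\dd\bm\kappa/\dd r$ vanishes identically.
Moreover, in the $k$-th w-mode,
\beq
\int\sum_Aw_Ar^2\big(|\xi_A-\xi|^2+|u_A-u|^2\big)\dd V\le Ck^{-12}\int wr^2|\xi|^2\,\dd V .
\label{lock}
\eeq
\end{theorem}

\begin{proof}
Let $\om$ be $\om_k$ or $\om_k^{\rm b}$. Then $\Upsilon$, $|\zeta|$ and $|\om|^{-\alpha-2}$
are comparable, and $s$ is comparable to $\ln|\om|$. We must evaluate the pairing in
(\ref{R}) with an error $o(\Upsilon/|\om|^2)$. To do so we construct an approximate solution
$\bet_0$ of $\cL\bet=\bg$.

{\it Step 1: normal form.} Represent a function by ${\bf F}=r\Delta\bet$ and a source by
$\tilde\bg=r\Delta^{-1}\bg$. Then
$\langle\bg,\bet\rangle=\int\tilde\bg\cdot{\bf F}\,N^2\dd x$ and
$\|\bg\|_*^2\le C\int z|\tilde\bg|^2\dd x$. By (H1) and (H2), the operator (\ref{L})
becomes
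\beq
\tilde\cL=\om^2\tilde Q+(\tilde Y+\om^{-2}C_2)(\pa_x^2-L/x^2)+z^{-1}C_1\pa_x+z^{-2}C_0 ,
\label{nf}
\eeq
where the matrices $C_i$ have order zero. The matrix $Z=(\tilde Q-\tilde Y)^{-1}$ has order
one. Our source is $\tilde\bg=\bg_0S_+$, where $\bg_0=T\Delta\one$ has order $\alpha/2$.

Let $\psi(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put
$z_0=|\om|^{-3/2}$ and $\psi_0=\psi(z/z_0)$. Using Lemma \ref{L2}(b), split the source as
\[
\tilde\bg=\psi_0\bg_0ae^{i\om z}+\psi_0\bg_0S^\flat+(1-\psi_0)\bg_0S_+ .
\]

{\it Step 2: the approximate solution.} Define the differential operator ${\cal T}$ by
\[
e^{-i\om z}\tilde\cL\,e^{i\om z}=\om^2Z^{-1}(1+{\cal T}).
\]
Consider functions supported in $z\ge z_0$ and away from the center. By (\ref{nf}),
${\cal T}$ preserves their support and their order, and gains a factor
$|\om|^{-1}+|\om|^{-2}z_0^{-1}=O(|\om|^{-1/2})$. We let $\bet_0$ correspond to
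\beq
{\bf F}_0=\om^{-2}\Big[e^{i\om z}\sum_{i=0}^{19}(-{\cal T})^i(Z\psi_0\bg_0a)
+Z\psi_0\bg_0S^\flat\Big].\label{F0}
\eeq
This function vanishes at the center and near the surface, and it satisfies
\beq
|{\bf F}_0|\le C|\om|^{-2}z^{1+\alpha/2}e^{-sz},\qquad
|{\bf F}_{0x}|\le C|\om|^{-2}(1+|\om|z)z^{\alpha/2}e^{-sz}.\label{Fb}
\eeq
With Hardy's inequality at the center, it follows that $\bet_0\in\cV$ and
$\|\bet_0\|^2\le C|\om|^{-4}s^{-\alpha-2}$.

The residual ${\bf e}=\bg-\cL\bet_0$ has one part for each part of the source. The first is
the remainder of the series in (\ref{F0}). The second is estimated from (\ref{nf}) and
Lemma \ref{L2}(b), using that $V_\om-L/x^2$ is bounded for $z\ge z_0$. The third is the
part of the source that we left out. Altogether,
\[
|\tilde{\bf e}|\le Cz^{\alpha/2}\Big[|\om|^{-10}
+\Big(\frac1{|\om|}+\frac1{|\om|^2z}\Big)\min(e^{-sz},\upsilon e^{sz})+1_{\{z<2z_0\}}\Big].
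\]
Now $z_0^{\alpha+2}=|\om|^{-3-3\alpha/2}$, and $\alpha>0$. Together with (\ref{ups}) and
(\ref{Fb}), this gives
\begin{align}
\|{\bf e}\|_*^2&\le C\big(|\om|^{-20}+|\om|^{-2}\upsilon+z_0^{\alpha+2}\big)
=o(\Upsilon/|\om|),\nonumber\\
|\om^2\langle{\bf e},\bet_0\rangle|&\le C\big(|\om|^{-10}+|\om|^{-1}\upsilon
+z_0^{\alpha+2}\big)=o(\Upsilon).\label{res}
\end{align}
Since $\cL^{-1}\bg=\bet_0+\cL^{-1}{\bf e}$ and $\|\cL^{-1}\|\le C/|\om|$, we also obtain
\beq
\|\cL^{-1}\bg\|^2+\|(\cL+\cK)^{-1}\bg\|^2\le C|\om|^{-4}s^{-\alpha-2}.\label{size}
\eeq

{\it Step 3: the pairing.} By (\ref{size}), the resolvent identity and the symmetry of
$\cL$, omitting $\cK$ changes $\om^2\langle\bg,(\cL+\cK)^{-1}\bg\rangle$ by $O(\om^{-9})$,
which is $o(\Upsilon)$. Symmetry also gives
\[
\langle\bg,\cL^{-1}\bg\rangle=\langle\bg,\bet_0\rangle+\langle{\bf e},\bet_0\rangle
+\langle{\bf e},\cL^{-1}{\bf e}\rangle .
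\]
By (\ref{res}), the last two terms are $o(\Upsilon/|\om|^2)$. In the first term,
\[
\om^2{\bf F}_0=\psi_0Z\tilde\bg+|\om|^{-1/2}e^{i\om z}{\bf F}_1 ,
\]
where ${\bf F}_1$ has order $1+\alpha/2$ and vanishes near the center. By Lemma
\ref{L2}(b) and the Fourier estimate (\ref{four}) of Appendix II, the contribution of
${\bf F}_1$ is $O\big(|\om|^{-1/2}(|\om|^{-\alpha-2}+\upsilon)\big)=o(\Upsilon)$. Replacing
$\psi_0$ by $1$ costs $O(z_0^{\alpha+2})$. Hence
\beq
\om^2\big\langle\bg,(\cL+\cK)^{-1}\bg\big\rangle
=\int N^2T^2\;\bw^T(Q-Y)^{-1}\bw\;S_+^2\,\dd x+o(\Upsilon).\label{pair}
\eeq

{\it Step 4: the frequency.} The star and its companion have the same $T$, $S_+$ and
$\cR_0$. Subtract the two versions of (\ref{R}), and use (\ref{pair}), (\ref{Sig0}) and
Lemma \ref{L2}(c). The companion's coefficient vanishes at $\om=\om_k^{\rm b}$, so there
\[
\cR(\om_k^{\rm b})=\frac{8\pi nL\,\zeta}{i\om^9}\Big[\int N^2T^2\Sigma\,\dd x+o(1)\Big].
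\]
On the other hand, $\cR(\om_k)=0$ and $\om_k-\om_k^{\rm b}=o(1)$. Cauchy's estimate applied
to (\ref{Ras}) shows that $\cR'=2iR_*\zeta\,[1+o(1)]$ between the two frequencies. Thus
\[
\cR(\om_k^{\rm b})=2iR_*\zeta\,(\om_k^{\rm b}-\om_k)\,[1+o(1)].
\]
Equating the two expressions proves (\ref{shift}), because $T\to2\tau N^4/r^4$,
$\om\sim\pi k/R_*$ and $2nL=(l+2)!/(l-2)!$. The claim about the sign follows from
(\ref{Sig}).

{\it Step 5: the relative motion.} Take $\om=\om_k$. By (\ref{rel}) and
$\hat Y\le C\Delta^2$, the left-hand side of (\ref{lock}) is at most $C|\om|^{-4}\sA[\bet]$.
By (\ref{size}), this is at most $C|\om|^{-6}s^{-\alpha-2}$.

For the right-hand side, consider the layer $1/s\le z\le2/s$. There $S=O(1)$, and $|S_x|$
is comparable to $|\om|$. So $|\hat d|$ is comparable to $|\om|$ by (\ref{free}), and
$|\hat\xi|$ to $|\om|^3$ by $\cE=0$. Eq.\ (\ref{hat}) gives $\xi-\hat\xi=O(|\eta|+|\chi|)$,
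and the integral of $w|\xi-\hat\xi|^2$ over the layer is $O(\om^{-2})$ by (\ref{size}).
Therefore $\int wr^2|\xi|^2\dd V\ge C^{-1}|\om|^6s^{-\alpha-1}$, which proves (\ref{lock}).
\end{proof}

The relative displacements in (\ref{lock}) are gauge invariant. The mean displacement
refers to the Regge--Wheeler gauge, as in the figures of CLL.

\section{Application: Two Polytropes With Entrainment}\label{app}

The models of CLL have $\rho=\sum_A(m_0n_A+\sigma_An_A^{\beta_A})$ for $A={\rm n},{\rm p}$,
and the two fluids are in chemical equilibrium. Put $\alpha_A=1/(\beta_A-1)$ and
$\vartheta=1-N/N(R)$. Then $\vartheta\sim Mz/R^2$ at the surface, $n_A$ is proportional to
$[\vartheta/(1-\vartheta)]^{\alpha_A}$, and $Q={\rm diag}(\alpha_Aw_A/\vartheta)$. The most
general entrainment compatible with $Y\one=\bw$ is
\beq
Y=\begin{pmatrix}w_{\rm n}&0\\0&w_{\rm p}\end{pmatrix}
+\iota\,\frac{w_{\rm n}w_{\rm p}}w\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
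\eeq
The function $\iota(r)$ does not affect the equilibrium. Hypothesis (H2) holds if
$\alpha<6$ and $\iota$ has order zero, with $\inf\iota>-1$.

The four models in Table I of CLL have $\iota=0$ and $c_A^2=\vartheta/\alpha_A$. The
tabulated parameters give $c_A^2<0.9$ and $R>3.5M$, so all our hypotheses are met.

\subsection{The w-modes}

Model one of CLL has $\alpha_{\rm n}=\alpha_{\rm p}=1$, and model two has
$\alpha_{\rm n}=2/3$ and $\alpha_{\rm p}=1$. By (\ref{wk}), $R_*\,{\rm Im}\,\om_k$ grows like
$\frac32\ln k$ in the first and like $\frac43\ln k$ in the second. This difference is due to
the density profile alone.

The effect of the second fluid is given by (\ref{shift}). With
$\lambda_A=\alpha_A/\vartheta-1$ and
$\bar\lambda=\kappa_{\rm n}\lambda_{\rm n}+\kappa_{\rm p}\lambda_{\rm p}$, Eq.\ (\ref{Sig})
becomes
\beq
\Sigma=\frac{w\,\kappa_{\rm n}\kappa_{\rm p}\,(\alpha_{\rm n}-\alpha_{\rm p})^2}
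{\vartheta^2\,\bar\lambda\,(\lambda_{\rm n}\lambda_{\rm p}-\iota\bar\lambda)} .
\eeq
At the surface $\tau=M(3R-7M)/[R(R-2M)]>0$. Hence ${\cal D}>0$ precisely when the
adiabatic indices differ, and in that case ${\cal D}$ increases with $\iota$. In
particular, the exponent $9$ cannot be improved for model two.

When the indices are equal, the composition is uniform and ${\bf q}=\bw/c^2$. Every solution
for the companion then solves (\ref{I}) and (\ref{II}) with $\bet=\eta\one$. So
$\om_k=\om_k^{\rm b}$ exactly, and the fluids move exactly together.

\subsection{The fluid modes}

For $\iota=0$, Theorem \ref{T1} shows that the number of fluid modes up to frequency
$\varpi$ is
\beq
\frac\varpi\pi\,\big(\sqrt{\alpha_{\rm n}}+\sqrt{\alpha_{\rm p}}\big)
\int_0^{R_*}\frac{\dd x}{\sqrt\vartheta}+o(\varpi).
\eeq
For equal indices this is twice the count for the companion. The doubling therefore does
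not require the indices to differ. For equal indices the additional modes have $\Pi=0$ and
$S=0$. They do not radiate, and so cannot appear in a plot of the incoming wave amplitude
such as Fig.\ 6 of CLL. This decoupling agrees with the findings of \cite{ACL,PR}.

\section{Concluding Remarks}

We have reduced the even-parity perturbations of a multi-fluid star to the pair of
equations (\ref{I}) and (\ref{II}). The smallness of the coupling between them can be read
from (\ref{ray}). A gravitational wave compresses the matter only through the term
$\tau b$. The area strain $b$ is smaller than the wave strain by two powers of the
frequency, and the compression is smaller by two more. The elastic energy is thus of
relative size $\om^{-10}$, in agreement with the frequency shift $\om^{-9}$ of Theorem
\ref{T2}.

It follows that the high w-modes measure the density profile of a star with almost no
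contamination from superfluidity. The fluid modes behave in the opposite way, since every
speed of sound enters their density at leading order.

The results are asymptotic, at fixed $l$. They give no error bound for the lowest modes,
they do not cover a neighborhood of the imaginary axis, and they do not determine the sign
of the small imaginary parts of the fluid frequencies. A crust, or a superfluid that ends
inside the star, would add a reflecting interface and could change the exponent in
(\ref{shift}). The reduction of Sec.\ \ref{lfe} is local, and remains valid in each fluid
layer of such a star.

\section*{Appendix I: the algebraic identities}

We use $\pa W=2\gamma W$, $\tau=1-\ep-B\gamma-BG^2$, and the following consequences of
(\ref{bg2}):
\begin{gather*}
\pa B=2BG-2\ep,\qquad B\pa G=\ep(1+G)+B(1+G-2G^2)-1,\\
\tp[B(3G-1)]=4\ep+4BG+2B-3,\\
(\pa-2\gamma)[1-B+BG(2+G)]=-4\tau,\qquad(\pa-4\gamma)(BG^2)=-2G\tau .
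\end{gather*}
The last line gives the derivative of $f$ in (\ref{f}).

To prove (\ref{id1}), put $K=2\xi+Lu-b$ in ${\cal P}$, apply $\pa+G=\tp-\gamma-\ep/B$, and
use (\ref{m1}) and (\ref{m2}). The terms with a factor $W$ add up to
\[
W(Dd+2Ej)/B=WDd/B+2EG(\Theta+\eta/c^2).
\]
Among the other terms, those in $u$ and $j$ cancel. The rest are
\begin{gather*}
-2EG\,\Theta,\qquad -\frac{2nD}B\,\xi,\qquad
\frac L{2B}(n+2BG\gamma+\ep G-B\pa G)\,d=\frac{LD}{2B}\,d,\\
(3G-1)(n+1-\ep-B\gamma)\,b=(3G-1)D\,b,\qquad
-2D(\pa\eta-\gamma\eta)-2\ep G\eta/c^2 .
\end{gather*}
The total is $D\cE/B$.

In the same way,
\begin{align*}
\tp(\cE+2\chi)={}&\big[n-4+4\ep+B(3G^2-6G+5)-W\big]b-\tfrac12L(1+G)d-nLu+2n\eta\\
&+2(W+1-B+3BG)\Theta-2(\gamma W+LG)j .
\end{align*}
The coefficient of $b$ equals $\beta-W-4\tau$, and (\ref{id2}) follows. The equation for
$\pa u$ was not used here.

To prove (\ref{recip}), use $\cE=0$ to write
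\[
\Omega/(r\sigma)=2nL\,u\wedge\xi+2b\wedge\chi+\tfrac12L\,d\wedge b-L\,d\wedge\eta
+2B\gamma\,b\wedge\eta .
\]
Apply $\tp$. The derivatives are given by (\ref{m1}), by (\ref{m2}), by the vanishing of
the bracket in (\ref{id2}), and by $\pa\eta=(\chi+Wj)/B+\gamma\eta-G\Theta$. All of these
hold both for solutions and for free waves. The five terms give, in order,
\begin{align*}
&2nL\,[u\wedge(\Theta-b-\eta)-(d+j)\wedge\xi/B],\\
&[4\Theta-2(3+\gamma)b-L(d+2j)/B]\wedge\chi
+2b\wedge[(D+n)\eta+(W+1-B+3BG)\Theta-(\gamma W+LG)j],\\
&L\,[\Theta-\gamma j-nu-(1+3\gamma/2)d]\wedge b+L\,d\wedge[\Theta-Lj/(2B)],\\
&L\,[\gamma d+2\gamma j+2nu+b-2\Theta]\wedge\eta-L\,d\wedge[(\chi+Wj)/B-G\Theta],\\
&[(2-4\ep-4B\gamma)b+4B\gamma\Theta-L\gamma(d+2j)]\wedge\eta
+2\gamma\,b\wedge[\chi+Wj-BG\Theta].
\end{align*}
Collect the terms containing $\Theta$, then $j$, then $d$, and then $b$. The sum is
\[
(2\Theta-3b)\wedge\cF+\frac LB\,(d+j)\wedge\cE+4\ep\,\eta\wedge\Theta .
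\]
Since $\cE=\cF=0$, this is (\ref{recip}).

\section*{Appendix II: estimates for the free wave}

We begin with a Fourier estimate. Let $F$ have order $\varrho>-1$ and vanish near the
center, and let $s\ge0$. Then
\beq
\int Fe^{2i\om z}\dd z=O(|\om|^{-\varrho-1}).\label{four}
\eeq
If in addition $z^{-\varrho}F\to F_*$ as $z\to0$ and $\om\to\infty$, then
\beq
\int Fe^{2i\om z}\dd z=[F_*\Gamma(\varrho+1)+o(1)]\,(-2i\om)^{-\varrho-1}.\label{four2}
\eeq
To see this, split the integral smoothly at $z=t/|\om|$, with $t\ge1$. Repeated integration
by parts bounds the outer part by $Ct^{-1}|\om|^{-\varrho-1}$. The inner part is bounded by
taking absolute values, which gives (\ref{four}). For (\ref{four2}), apply the same
splitting to $F-F_*z^\varrho e^{-z}$ on the half-line. The inner part is now
$o(|\om|^{-\varrho-1})$ for each $t$, and we let $t\to\infty$.

{\it The regular solution.} We turn to Lemma \ref{L2}, and let $s\ge-1$. The function
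$V_\om-L/x^2$ is uniformly integrable over the star. The standard Volterra comparison with
Riccati--Bessel functions \cite[Ch.~12]{Newton} then gives a regular solution with
\beq
S_{\rm reg}=e^{i\om z}+\zeta e^{-i\om z}+O\Big(\frac{e^{-sz}}{1+|\om|x}\Big),\qquad
|S_{\rm reg}|\le C\Big(\frac{|\om|x}{1+|\om|x}\Big)^{l+1}e^{-sz}.\label{reg}
\eeq
Continued inward as a free wave, $S_{\rm in}$ satisfies
$|S_{\rm in}|\le C(1+1/|\om x|)^le^{sz}$, and it keeps the form (\ref{jost}) away from the
center. The asymptotic formulas may be differentiated once, at the cost of a factor $|\om|$
in the errors. Hence $[S_{\rm reg},S_{\rm in}]=2i\om\,[1+O(\om^{-1})]$. It follows that
$S_+$ is $S_{\rm reg}$ times a constant $1+O(\om^{-1})$, and that the Green function is
$O(\om^{-1})$.

{\it Proof of (b).} Let $s\ge0$, and put $\delta=R_*/48$, so that
$\upsilon=e^{-2s(R_*-3\delta)}$. With $\psi$ as in Sec.\ \ref{spec}, set
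$V^c=\psi(x/\delta)V_\om$ and solve
\[
a_1(z)=1+\int_0^\infty\frac{e^{2i\om t}-1}{2i\om}\,(V^ca_1)(z+t)\,\dd t .
\]
Then $S_1=a_1e^{i\om z}$ is a free wave for $2\delta\le x\le R_*$. The kernel is bounded by
$1/|\om|$, and $V^c$ has order $\min(0,\alpha-1)>-1$. Differentiating under the integral and
using induction, we get $(z\pa_z)^i(a_1-1)=O(\om^{-1})$ for every $i$.

Computing Wronskians at $x=2\delta$ from (\ref{reg}), we find for $x\ge2\delta$ that
\beq
S_+=t_1S_1+t_2S_{\rm in},\qquad t_1=1+O(\om^{-1}),\qquad t_2=\zeta+O(\upsilon/|\om|).
\label{split}
\eeq
Take $a=t_1\psi(x/\delta-1)a_1$. For $x\ge3\delta$ we have $S^\flat=t_2S_{\rm in}$ and
$\upsilon e^{sz}\le e^{-sz}$. For $x\le3\delta$ we have $e^{-sz}\le\upsilon e^{sz}$, and the
three terms in (b) are $O(e^{-sz})$; the third comes only from derivatives of the cutoff.
This proves (b).

{\it Proof of (a).} By (\ref{split}),
\[
\cR_0=t_2+t_1[S_{\rm out},S_1]/(2i\om),
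\]
where the Wronskian is taken at the surface. Continue $S_{\rm out}$ a short distance inward
as a solution with the analytic potential $V^{\rm ext}_\om$. Let $\psi_1$ be a cutoff
supported there and equal to one near $z=0$. Integrating the derivative of
$[\psi_1S_{\rm out},S_1]$ gives
\[
[S_{\rm out},S_1]=\int\psi_1(V_\om-V^{\rm ext}_\om)S_{\rm out}S_1\,\dd x
-\int(2\psi_{1x}S_{{\rm out},x}+\psi_{1xx}S_{\rm out})S_1\,\dd x .
\]
The second integrand vanishes near $z=0$. By (\ref{four}), its integral is smaller than any
power of $1/|\om|$.

By the background equations, $r$, $m$ and $N$ differ from their continued exterior values
by functions of order $\alpha+1$. So (\ref{Vinf}), and the remarks after it, show that
$V_\om-V^{\rm ext}_\om$ is the sum of three terms: $-4\pi N^2\rho$, a function of order
$\alpha+1$, and $\om^{-2}$ times a function of order $\alpha-1$. Eqs.\ (\ref{four}) and
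(\ref{four2}) then give
\[
[S_{\rm out},S_1]=-[A_0+o(1)]\,(-2i\om)^{-\alpha-1}.
\]
Together with (\ref{ups}), this proves (a).

{\it Proof of (c).} Let $\tilde a=a+1-\psi(x/\delta-1)$, so that $\tilde a=1+O(\om^{-1})$.
By (\ref{reg}) and (\ref{split}),
\[
S_+^2=\tilde a^2e^{2i\om z}+2\zeta+\zeta^2e^{-2i\om z}
+O\Big(\frac\upsilon{1+|\om|x}\Big).
\]
Multiply by $F$ and integrate. The error term contributes $O(\upsilon|\om|^{-1}\ln|\om|)$.
The third term contributes $O(\zeta/\om)$, after one integration by parts. Split the first
term with $\psi(x/\delta)$. Its outer part is $o(|\om|^{-\alpha-2})$ by (\ref{four2}), and
its central part is $O(\upsilon/|\om|)$ after one integration by parts. By (\ref{ups}), all
of these are $o(\Upsilon)$. What remains is $2\zeta\int F\dd x$, which proves (c).

\end{document}
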